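\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Irr}{Irr}\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Exp}{Exp}\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\tr}{Tr}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\CC}{\mathbb C}\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\FF}{\mathbb F}\newcommand{\bA}{\mathbb A}
\newcommand{\cM}{\mathcal M}\newcommand{\cR}{\mathcal R}\newcommand{\cC}{\mathcal C}
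\newcommand{\cW}{\mathcal W}\newcommand{\cY}{\mathcal Y}\newcommand{\cV}{\mathcal V}
\newcommand{\lh}{\mathfrak h}\newcommand{\lm}{\mathfrak m}\newcommand{\la}{\mathfrak a}
\newcommand{\bC}{\mathbf C}

\title[E-polynomials of character varieties]{E-polynomials of character varieties with arbitrary holonomy for all reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14M35. Secondary: 14C30, 20C33}
\keywords{E-polynomial, character varieties, surface group, nilpotent orbits}

\begin{document}

\begin{abstract}
We give a formula for the E-polynomial of the moduli space of representations of the fundamental group of a punctured complex curve into a connected reductive group. The genus and the number of punctures are arbitrary, and the holonomies lie in the closures of arbitrary conjugacy classes, which need be neither semisimple nor generic. For $\SL(n,\CC)$ we evaluate the formula in terms of symmetric functions.

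The main tool is an identity between character sums of parabolic subgroups and those of centralisers of nilpotent elements.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact Riemann surface of genus $g\ge0$ with $s\ge1$ marked points, and let $G$ be a connected reductive group over $\CC$. Fix $\xi=(\xi_1,\dots,\xi_s)\in G^s$, and write $\cC_i$ for the conjugacy class of $\xi_i$. The representation variety and the character variety with holonomy $\xi$ are
\begin{align*}
\cR_\xi&=\Big\{(A_j,B_j,C_i)\in G^{2g}\times\prod_i\overline{\cC}_i\ \Big|\ \prod_{j=1}^g[A_j,B_j]=C_1\cdots C_s\Big\},\\
\cM_\xi&=\cR_\xi/\!/G .
\end{align*}
We write $\cR_\xi^\circ$ for the open subset where $C_i\in\cC_i$ for all $i$. The case $\xi=\Id$ is that of the closed surface.

Logares, Mu\~noz and Newstead \cite{LMN} found the E-polynomials for $G=\SL(2,\CC)$, $s=1$, $g=1,2$ and every $\xi$. For the two Jordan types they work with the orbit space $\cR^\circ_\xi/\PGL(2,\CC)$. Mart\'inez and Mu\~noz \cite{MM} extended this to any genus, and Gonz\'alez-Prieto \cite{GP} to several punctures. Baraglia and Hekmati \cite{BH} treated closed surfaces in ranks $2$ and $3$.

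In higher rank, the known formulae mostly assume that $\xi$ is generic, so that all representations are irreducible. The points of $\cM_\xi$ over a finite field are then counted by Frobenius' formula. This is the method of \cite{HRV,HLRV,Let} for $\GL(n,\CC)$, of \cite{Mer} for $\SL(n,\CC)$, and of \cite{KNWG} for other reductive groups with regular holonomy. For non-generic $\xi$, Frobenius' formula describes the quotient stack \cite{BK,Sco}, which is no longer a substitute for $\cM_\xi$. See \cite{Zam} for a recent survey.

Here we place no restriction on $G$, $g$, $s$ or $\xi$. Put $\sigma=2g-2+s$. For a finite group $A$ with class functions $\varphi=(\varphi_1,\dots,\varphi_s)$, the Frobenius sum is
\begin{equation}\label{frob}
F_A(\varphi)=\sum_{\chi\in\Irr A}\Big(\frac{|A|}{\chi(1)}\Big)^{\sigma}\prod_{i=1}^s\langle\varphi_i,\chi\rangle .
\end{equation}
When we speak of the order or the characters of an algebraic group over $k=\FF_q$, we mean its group of $k$-points. For a reductive group $H$ over $k$, let
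\begin{equation}\label{defB}
B_H(\varphi)=\sum_P\epsilon(P)\,|U_P|^{\sigma}F_{P/U_P}(\Res_P\varphi).
\end{equation}
Here $P$ runs over the conjugacy classes of parabolic $k$-subgroups, $U_P$ is the unipotent radical, and $\Res_P$ averages over its cosets. If $H$ is connected, $\epsilon(P)=(-1)^a$, with $a$ the split rank of the centre of $P/U_P$. The disconnected case is explained in section \ref{sec:nil}.

For a nilpotent $f\in\operatorname{Lie}H$, let $2d_f$ be the dimension of its orbit, and $Z_f$ the centraliser of an $\mathfrak{sl}_2$-triple containing it. The generalised Whittaker average $\cW_f$, defined in subsection \ref{whit}, takes class functions on $H$ to class functions on $Z_f$. A \emph{tower} in $H=H_0$ is a sequence $(f_1,\dots,f_l)$, $l\ge0$, where $f_j$ runs over representatives of the non-zero nilpotent $H_{j-1}(k)$-orbits and $H_j=Z_{f_j}\subset H_{j-1}$. Finally, a \emph{Levi subgroup} $L$ of $G$ is the centraliser of a $k$-torus, split or not. Define integers $c(L)$ by
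\begin{equation}\label{defc}
\sum_{L'\supset L}c(L')=\varepsilon_{Z(L)^\circ}\,|Z(L)^\circ|,
\end{equation}
where $\varepsilon_S$ is $-1$ raised to the split rank of $S$.

\begin{thm}\label{thm1}
For all $G$, $g$, $s$ and $\xi$, the E-polynomial $e(\cM_\xi)$ is a polynomial in $q=uv$. There is a finitely generated ring $R\subset\CC$ over which $\xi$ is defined and such that, for every homomorphism $R\to\FF_q$,
\begin{equation}\label{main}
e(\cM_\xi)(q)=\sum_L\frac{c(L)|L|}{|G|}\sum_{(f_1,\dots,f_l)}(-1)^l\,q^{\sigma\sum d_{f_j}}\,
B_{H_l}\big(\cW_{f_l}\cdots\cW_{f_1}(\varphi|_L)\big).
\end{equation}
Here $L$ runs over the Levi subgroups of the split group $G$ over $\FF_q$, the inner sum is over the towers in $L$, and $\varphi_i$ is the characteristic function of $\overline\cC_i(\FF_q)$.
\end{thm}

The genus enters \eqref{main} only through the exponent $\sigma$. As a consequence, curves of small genus determine all the others.

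\begin{cor}\label{cor}
There is $D\in\QQ(q)[z]$ with $D(0)=1$, depending only on $G$, such that for all $s$ and $\xi$ the series $D(z)\sum_{g\ge0}e(\cM_\xi)z^g$ is a polynomial of degree less than $\deg D$.
\end{cor}

For $G=\SL(n,\CC)$ the finite groups can be eliminated. A \emph{type} $\bC$ of rank $m$ is an $s$-tuple of Jordan forms of size $m$, the $i$-th having its eigenvalues among those of $\xi_i$. Let $y^{\bC}$ be the product of one variable $y_{i,a,j}$ for each block of size $j$ and eigenvalue $a$ in the $i$-th form. Let $\bC(\xi)$ be the type of $\xi$, and $\le$ the closure order. In \eqref{defA} and \eqref{defPsi} we define symmetric functions $\bA_d$ and $\Psi_{\bC_1,\bC_2,\dots}$ by closed formulae. The functions $\widetilde H_\bC=\Psi_{\bC,\emptyset,\emptyset,\dots}$ are products of modified Hall--Littlewood functions and form a basis. So, by induction on the rank, the equations
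\begin{equation}\label{rec}
\Exp(-\bA_d)=\sum_{(\bC_1,\bC_2,\dots)}\Psi_{\bC_1,\bC_2,\dots}\prod_{j\ge1}\Big((-1)^{v_j}q^{-\binom{v_j}2}\Big)^{\sigma}S_{d/\gcd(d,j)}(\bC_j)
\end{equation}
determine elements $S_d(\bC)\in\QQ(q)$ with $S_d(\emptyset)=1$. Here almost all $\bC_j$ are empty, $v_j=\sum_{i\ge j}\rk\bC_i$, and $\Exp$ is the plethystic exponential. Let $N_g(d)$ be the number of elements of order $d$ in $(\ZZ/d)^{2g}$.

\begin{thm}\label{thm2}
Let $G=\SL(n,\CC)$. For all $g$, $s$ and $\xi$,
\begin{align*}
e(\cM_\xi)&=\sum_{d\mid n}\frac{N_g(d)}{(q-1)^{2g}}\sum_{\bC\le\bC(\xi)}[y^{\bC}]\,\Exp\Big((1-q)\Log\sum_{\bC'}S_d(\bC')y^{\bC'}\Big),\\
\frac{e(\cR^\circ_\xi)}{e(\PGL(n,\CC))}&=\big((-1)^nq^{\binom n2}\big)^\sigma\sum_{d\mid n}\frac{N_g(d)}{(q-1)^{2g-1}}\,[\widetilde H_{\bC(\xi)}]\Exp(\bA_d),
\end{align*}
where square brackets denote coefficients.
\end{thm}

Theorems 1.1 and 1.2 of \cite{LMN} are the case $n=2$, $s=1$, $g=1,2$. We stress two limits of our results. For general $G$ the answer remains a finite character sum, which we do not evaluate combinatorially. Also, we do not determine the individual Hodge numbers.

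The paper is organised as follows. Section \ref{sec:frob} contains two lemmas on Frobenius sums. Section \ref{sec:nil} proves the identity on which everything rests. In section \ref{sec:count} we deduce that the right hand side of \eqref{main} counts the points of $\cM_\xi$, and in section \ref{sec:poly} we show that this count is polynomial. Theorem \ref{thm2} is proved in section \ref{sec:sln}, independently of section \ref{sec:poly}. Section \ref{sec:sl2} compares our formulae with the known ones in rank $2$.

\section{E-polynomials and Frobenius sums}\label{sec:frob}

The E-polynomial of a complex variety $Y$ is $e(Y)=\sum(-1)^ih_c^{i,a,b}(Y)u^av^b$. As in \cite{LMN}, we call $Y$ \emph{of balanced type} if $h_c^{i,a,b}(Y)=0$ for $a\ne b$. We use the following theorem of Katz \cite[Theorem 6.1.2]{HRV}.

\begin{prop}\label{katz}
Suppose that $Y$ has a model over a finitely generated ring $R\subset\CC$, and that there is a polynomial $P$ with $|Y(\FF_q)|=P(q)$ for every homomorphism $R\to\FF_q$. Then $e(Y)=P(uv)$.
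\end{prop}

Let $\pi=\langle a_j,b_j,\gamma_i\mid\prod[a_j,b_j]=\gamma_1\cdots\gamma_s\rangle$. It is free on the $\sigma+1$ generators other than $\gamma_s$. Fix a prime $p$, a finite group with class functions $\varphi_i$, and linear characters $\kappa_1,\dots,\kappa_{2g}$ of this group of order prime to $p$. For a subgroup $A$, put
$$
F_A(\varphi)=\frac1{|A|}\sum_{\rho:\pi\to A}w(\rho)\prod_i\varphi_i(\rho(\gamma_i)),\qquad
w(\rho)=\prod_j\kappa_j(\rho(a_j))\,\kappa_{g+j}(\rho(b_j)).
$$
When $w=1$ this equals \eqref{frob}, by Frobenius' formula. We carry the weight $w$ through sections \ref{sec:frob} and \ref{sec:nil}, but it is needed only for $\SL(n,\CC)$.

For a linear character $\psi$ of a normal subgroup $N\subset A$, write
$$
\varphi_i^\psi(x)=\frac1{|N|}\sum_{u\in N}\psi(u)^{-1}\varphi_i(xu),\qquad x\in A .
$$

\begin{lem}\label{cliff}
Let $N'\subset N$ be normal $p$-subgroups of $A$, and let $\psi'$ be an $A$-invariant linear character of $N'$ with $N/\ker\psi'$ abelian. Then
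$$
F_A(\varphi^{\psi'})=\sum_\psi F_{A_\psi}(\varphi^\psi),
$$
where $\psi$ runs over the $A$-orbits of extensions of $\psi'$ to $N$, and $A_\psi$ is the stabiliser.
\end{lem}

\begin{proof}
We have $\varphi_i^{\psi'}=\sum_\psi\varphi_i^\psi$ and $\varphi_i^\psi(xu)=\psi(u)\varphi_i^\psi(x)$ for $u\in N$. As $\varphi_i^\psi$ is invariant under conjugation by $N$, it vanishes outside $A_\psi$. Fix $\psi_1,\dots,\psi_s$, and suppose that the sum of $w(\rho)\prod\varphi_i^{\psi_i}(\rho(\gamma_i))$ over the lifts of a given homomorphism $\pi\to A/N$ is non-zero. We omit $\rho$ from the notation. Then $\gamma_i$ fixes $\psi_i$.

Multiplying a free generator by $u\in N$ permutes the lifts and multiplies every term by the same constant, which must be $1$. Applying this to $\gamma_{s-1},\dots,\gamma_1$ in turn shows that all the $\psi_i$ are equal, say to $\psi$. Now treat the pairs $(a,b)=(a_j,b_j)$ in increasing order. The substitution $a\mapsto ua$ shows that $aba^{-1}$ fixes $\psi$, and $b\mapsto ub$ shows that $[a,b]a^{-1}$ does. These two elements generate $\langle a,b\rangle$. So $\rho$ has image in $A_\psi$, and $F_A(\varphi^{\psi'})$ is the sum of $[A:A_\psi]^{-1}F_{A_\psi}(\varphi^\psi)$ over all extensions $\psi$.
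\end{proof}

\begin{lem}\label{heis}
Let $A=Z\ltimes U$ with $U$ a $p$-group, and let $\psi$ be an $A$-invariant linear character of a subgroup $N\subset U$ normal in $A$. Suppose that only one irreducible character of $U$ lies over $\psi$, and that it extends to a character $\omega$ of $A$. Put
\begin{equation}\label{defW}
\cW\varphi_i(z)=\frac1{|U|}\sum_{u\in U}\varphi_i(zu)\overline{\omega(zu)},\qquad z\in Z .
\end{equation}
Then $F_{QU}(\varphi^\psi)=(|U|/\omega(1))^\sigma F_Q(\cW\varphi)$ for every subgroup $Q\subset Z$.
\end{lem}

\begin{proof}
Let $\Omega$ afford $\omega$. By Schur orthogonality for $U$, as $x$ runs over a coset of $U$, the average of $\Omega(x)Y\Omega(x)^{-1}$ is the scalar $\tr Y/\omega(1)$, and that of $\omega(x)\Omega(x)^{-1}$ is $1/\omega(1)$. The irreducible characters of $A$ over $\psi$ are the products of $\omega$ with those of $Z$. Hence $\varphi_i^\psi(zu)=\cW\varphi_i(z)\,\omega(zu)$.

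Fix $\pi\to Q$, and average $\prod\omega(\rho(\gamma_i))$ over its $|U|^{\sigma+1}$ lifts, expressing $\gamma_s$ through the free generators. The two averaging formulae remove these one at a time, each with a factor $1/\omega(1)$, and leave $\tr\Omega(1)$. So the average is $\omega(1)^{-\sigma}$.
\end{proof}

\section{Parabolic subgroups and nilpotent orbits}\label{sec:nil}

Fix a split model $G\subset\GL(N)$ and a field $k=\FF_q$ of large characteristic $p$. We consider the subgroups $H$ obtained from $G$ by repeatedly taking centralisers of $k$-tori and of $\mathfrak{sl}_2$-triples. They may be disconnected. Write $\lh=\operatorname{Lie}H$.

The following facts are classical in characteristic $0$ and hold for large $p$ (see \cite[Chapter 5]{Car} and \cite{Ser}). The bound on $p$ depends only on $G$, since each $H$ is a section of $G$ by a linear space of matrices.
\begin{itemize}
\item[(a)] $H$ is reductive, the trace form is non-degenerate on $\lh$, and $\exp$ is a bijection from the nilpotent elements of $\lh$ to the unipotent elements of $H$.
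\item[(b)] A nilpotent $f\in\lh(k)$ lies in a triple $(f^+,h,f)$ coming from a $k$-homomorphism $\SL(2)\to H$, under which $\lh$ decomposes as in characteristic $0$. If $f$ is an eigenvector of a split torus, we can choose $f^+$ to be an eigenvector and $h$ to be fixed.
\item[(c)] The centraliser of $f$ is $H^f=Z_f\ltimes R_f$. The group $R_f$ is connected and unipotent, $h$ has negative weights on its Lie algebra, and it acts simply transitively on the triples containing $f$.
\end{itemize}
We also write $h$ for the cocharacter of the triple. For $f=0$ we take $h=0$ and $Z_f=H$.

\subsection{Sums over parabolic subgroups}
A \emph{real cocharacter} of $H$ is an element $\lambda\in X_*(S)\otimes\RR$, where $S\subset H$ is a split torus. It defines a grading $\lh=\bigoplus_{r\in\RR}\lh_r(\lambda)$ and a subgroup $P_\lambda=L_\lambda\ltimes U_\lambda$, where $L_\lambda$ is the centraliser of $\lambda$ and $U_\lambda=\exp\lh_{>0}(\lambda)$. By parabolic $k$-subgroups we mean the $P_\lambda$. The groups $U_\lambda^{\ge1}=\exp\lh_{\ge1}(\lambda)$ and $U_\lambda^{>1}=\exp\lh_{>1}(\lambda)$ are normal in $P_\lambda$.

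Let $\la_H=X_*(S)\otimes\RR$ for a maximal split torus $S$. The $H(k)$-classes of real cocharacters form a polyhedral cone complex $\cY(H)$, the quotient of $\la_H$ by a finite group. We integrate constructible functions on it against the compactly supported Euler characteristic: $\int\phi\,d\chi_c=\sum_cc\,\chi_c(\phi^{-1}(c))$. All our integrands are constructible, because they are constant on the faces of a finite hyperplane arrangement. A half-open interval has $\chi_c=0$, so integration along rays gives:

\begin{lem}\label{ray}
If $r\mapsto\phi(r\lambda)$ is left continuous on $(0,\infty)$ for all $\lambda$, then $\phi$ has the same integral as $\lambda\mapsto\lim_{r\to\infty}\phi(r\lambda)$. If it is right continuous for all $\lambda$, the same holds with $\lim_{r\to0^+}$.\qed
\end{lem}

Define
$$
B_H(\varphi)=\int_{\cY(H)}|U_\lambda|^\sigma F_{L_\lambda}(\Res_{P_\lambda}\varphi)\,d\chi_c,\qquad
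K_H(\varphi)=\int_{\cY(H)}F_{P_\lambda}(\varphi)\,d\chi_c .
$$
The first is \eqref{defB}, with $\epsilon(P)=\chi_c\{\lambda\in\cY(H)\mid P_\lambda\text{ is conjugate to }P\}$. The second is an alternating sum of the kind introduced by Kn\"orr and Robinson \cite{KR} and studied for $\GL(n)$ in \cite{OU}. We shall see that $K_H$ counts closed orbits, whereas $B_H$ involves only reductive groups.

\subsection{The operators $\cW_f$}\label{whit}
Fix a non-trivial additive character $\psi_0$ of $k$. The characters of $U_\lambda^{\ge1}/U_\lambda^{>1}$ are
$$
\psi_{\lambda,f}(\exp x)=\psi_0(\tr fx),\qquad f\in\lh_{-1}(\lambda).
$$
Given a triple, choose $\lambda_f=h/2+\nu_f$, where $\nu_f$ is a real cocharacter of the centre of $Z_f$, such that the weights of $\lambda_f$ on $\lh$ lie in $\frac12\ZZ$ and those on $\lh^f$ are $\le0$. One may always take $\nu_f=0$. We make another choice in section \ref{sec:sln}.

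The form $\tr(f[x,y])$ is symplectic on $\lh_{1/2}(\lambda_f)$. So $U=U_{\lambda_f}$ has only one irreducible character over $\psi_{\lambda_f,f}$, and the Weil representation \cite{Ger} extends it to a character $\omega$ of $Z_f\ltimes U$. Since $\dim\lh^f=\dim\lh_0(\lambda_f)+\dim\lh_{1/2}(\lambda_f)$, we have $|U|/\omega(1)=q^{d_f}$. We define $\cW_f$ by \eqref{defW}. This construction is due to Kawanaka \cite{Kaw}.

\subsection{The main identity}
The method is to move $\lambda$ and follow what happens as weights cross $0$ and $1$. It is borrowed from the theory of $p$-adic groups \cite{BM,GGS}. For $f\in\lh_{-1}(\lambda)$, put
$$
L_\lambda^f=L_\lambda\cap H^f,\qquad T(\lambda,f)=F_{L_\lambda^fU_\lambda}(\varphi^{\psi_{\lambda,f}}).
$$

\begin{lem}\label{move}
Fix a triple $(f^+,h,f)$ and $\lambda\in h/2+\la_{Z_f}$. Let $\nu\in\la_{Z_f}$ be sufficiently small, with no positive weight on $\lh^{f^+}\cap\lh_{-1}(\lambda)$. Then
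$$
T(\lambda+\nu,f)=F_{(L_\lambda^f\cap P_\nu)U_\lambda}(\varphi^{\psi_{\lambda,f}}).
$$
\end{lem}

\begin{proof}
Put $\mu=\lambda+\nu$, and let $\lh_{i,j}$ be the bigrading by $(\lambda,\nu)$. As $\nu$ is small, $L_\mu=L_\lambda\cap L_\nu$ and $U_\mu=U^0U_\lambda$, where $U^0=\exp\lh_{0,>0}$. Also
$$
U_\mu^{\ge1}=\exp(\lh_{>1}(\lambda)\oplus\lh_{1,\ge0})\subset U_\lambda^{\ge1}.
$$
Apply Lemma \ref{cliff} to these two normal subgroups of $A=L_\mu^fU^0U_\lambda$. The extensions of $\psi_{\mu,f}$ are the $\psi_{\lambda,f'}$ with $f'\in f+\lh_{-1,>0}$. Since $\lh=[f,\lh]\oplus\lh^{f^+}$, the hypothesis gives $[f,\lh_{0,j}]=\lh_{-1,j}$ for $j>0$. Removing the components of $f'-f$ in order of increasing $j$, we see that $U^0(k)$ is transitive on the extensions. The stabiliser of $\psi_{\lambda,f}$ in $A$ is $(L_\lambda^f\cap P_\nu)U_\lambda$.
\end{proof}

\begin{thm}\label{key}
With $f$ running over the nilpotent $H(k)$-orbits in $\lh(k)$, including $0$,
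$$
B_H(\varphi)=\sum_fq^{\sigma d_f}K_{Z_f}(\cW_f\varphi).
$$
\end{thm}

\begin{proof}
Let $\phi(\lambda)=F_{P_\lambda}(\varphi^{\mathbf 1})$, where $\mathbf 1$ is the trivial character of $U_\lambda^{>1}$. This function is left continuous along rays, and $U_{r\lambda}^{>1}=U_\lambda$ for large $r$. By Lemma \ref{ray}, and Lemma \ref{heis} with $\omega=1$, its integral is $B_H(\varphi)$. By Lemma \ref{cliff}, $\phi(\lambda)=\sum_fT(\lambda,f)$, the sum being over the $L_\lambda(k)$-orbits in $\lh_{-1}(\lambda)$. So $B_H(\varphi)$ is the integral of $T$ over the conjugacy classes of pairs $(\lambda,f)$.

We now fix $f$ and integrate over $\lambda$. Given a pair, (b) provides a triple of $\lambda$-weights $1,0,-1$, and then $\lambda-h/2$ is a real cocharacter of $Z_f$. Two such triples differ by a unique element of $R_f(k)$, which commutes with $\lambda$ by uniqueness. Hence the classes of pairs with $f$ in a given orbit are parametrised by $\cY(Z_f)$. Take a small $\delta>0$ and put $\lambda_0=(1-\delta)\lambda_f+\delta h/2$. Since $\lambda_0-h/2$ is central in $Z_f$,
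$$
B_H(\varphi)=\sum_f\int_{\nu\in\cY(Z_f)}T(\lambda_0+\nu,f)\,d\chi_c .
$$

The integrand is right continuous along rays. Indeed, let $\lambda=\lambda_0+r\nu$ with $r>0$. The weights of $\lambda_0$ on $\lh^{f^+}\cong(\lh^f)^*$ are $\ge0$, so $\nu$ has negative weights on $\lh^{f^+}\cap\lh_{-1}(\lambda)$. By (c), $H^f\subset P_{-\lambda_0}$, so $L_\lambda^f\subset P_\nu$. Lemma \ref{move} now gives $T(\lambda+\varepsilon\nu,f)=T(\lambda,f)$ for small $\varepsilon>0$.

By Lemma \ref{ray} we may replace the integrand by $T(\lambda_0+\varepsilon\nu,f)$ with $0<\varepsilon\ll\delta$. Apply Lemma \ref{move} at $\lambda_f$, with the perturbation $\nu'=\lambda_0-\lambda_f+\varepsilon\nu$. This is allowed because $\lh^{f^+}\cap\lh_{-1}(\lambda_f)=0$. We have $L_{\lambda_f}^f=Z_f\ltimes(R_f\cap L_{\lambda_f})$, and $\nu'$ has negative weights on the second factor by (c). So $L^f_{\lambda_f}\cap P_{\nu'}=Z_f\cap P_\nu$, and Lemma \ref{heis} gives
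$$
T(\lambda_0+\varepsilon\nu,f)=q^{\sigma d_f}F_{Z_f\cap P_\nu}(\cW_f\varphi).
$$
Integrating over $\nu$ completes the proof.
\end{proof}

The term $f=0$ is $K_H(\varphi)$, and $\dim Z_f<\dim H$ for the others. By induction,
\begin{equation}\label{tower}
K_H(\varphi)=\sum_{(f_1,\dots,f_l)}(-1)^lq^{\sigma\sum d_{f_j}}B_{H_l}(\cW_{f_l}\cdots\cW_{f_1}\varphi).
\end{equation}

\begin{rmk}
Here is a check involving disconnected centralisers. Let $H=\operatorname{Sp}(4)$, $g=s=1$, and let $\varphi$ be the characteristic function of $\Id$. Then both sides are sums of class numbers, and
$$
B_H=(q^2+5q+10)-(q^2-1)-(q-1)(q+4)+(q-1)^2=16 .
$$
For $\operatorname{Sp}(4)$ and $\SL(2)$, $K$ is the number of characters of defect zero \cite{KR}, which is $1$. So the zero, minimal and regular orbits contribute $1$, $4$ and $4$. The two subregular orbits, with $Z_f=\operatorname{O}^\mp(2)$, contribute $\frac{q+7}2$ and $\frac{q+5}2-(q-1)$. The total is $16$.
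\end{rmk}

\section{Points of the $G$-character variety}\label{sec:count}

Let $H$ be connected. A homomorphism $\rho:\pi\to H(k)$ has closed orbit if and only if its image is completely reducible in the sense of Serre. This property can be tested over $k$, and inside any Levi subgroup containing the image. It implies that the connected centraliser $C_\rho$ is reductive. If it fails, the fixed subcomplex of $\rho$ in the spherical building of $H$ over $k$ is contractible. For these facts see \cite{Ser,BMR}.

We also use Steinberg's enumeration of the maximal $k$-tori $S$ of a connected reductive group $C$ \cite[\S\S3.3--3.4]{Car}, which gives
\begin{equation}\label{tori}
\sum_S|S|=|C|,\qquad\sum_S\varepsilon_S=\varepsilon_C|C|_p .
\end{equation}
Write $\varphi(\rho)=\prod\varphi_i(\rho(\gamma_i))$.

\begin{prop}\label{closed}
If $H$ is connected, then
$$
K_H(\varphi)=\frac1{|H|}\sum_\rho w(\rho)\varphi(\rho)\,\varepsilon_{C_\rho}|C_\rho|_p ,
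$$
the sum being over the $\rho:\pi\to H(k)$ with closed orbit.
\end{prop}

\begin{proof}
Let $\cV(H)$ be the set of real cocharacters modulo $\lambda\sim u\lambda u^{-1}$, $u\in U_\lambda(k)$. It is the product of a vector space and the cone over the spherical building, and it maps onto $\cY(H)$ with fibres $H(k)/P_\lambda(k)$. So $|H|K_H(\varphi)=\sum_\rho w(\rho)\varphi(\rho)\chi_c(\cV(H)^\rho)$, summed over all $\rho$.

If the orbit is not closed, the Euler characteristic is $0$, since the cone over a compact contractible complex has $\chi_c=0$. If it is closed and $\rho(\pi)\subset P_\lambda$, then $\rho$ centralises a $U_\lambda(k)$-conjugate of $\lambda$. Hence the inclusion $\cV(C_\rho)\subset\cV(H)^\rho$ is an equality. Finally, $\chi_c(\cV(C))=\sum_P\epsilon(P)|C|/|P|=\varepsilon_C|C|_p$, by the formula for the degree of the Steinberg character.
\end{proof}

We now sort the closed orbits by Levi subgroups, as is done motivically in \cite{GZ}. Here and in the next section, $w=1$.

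\begin{prop}\label{count}
Let $\xi\in G(k)^s$, and let $\varphi_i$ be the characteristic function of $\overline\cC_i(k)$. Then
$$
|\cM_\xi(k)|=\sum_L\frac{c(L)|L|}{|G|}K_L(\varphi|_L).
$$
By \eqref{tower}, this is the right hand side of \eqref{main}.
\end{prop}

\begin{proof}
The points of $\cM_\xi(k)$ are the Frobenius-stable closed orbits $O$. Lang's theorem gives $\sum_{\rho\in O(k)}|C_\rho|=|G|$. So, by \eqref{tori},
$$
|G|\,|\cM_\xi(k)|=\sum_{(\rho,S)}\varphi(\rho)\,|S| ,
$$
where $\rho$ has closed orbit and $S$ is a maximal $k$-torus of $C_\rho$. By maximality, $S$ is the connected centre of its centraliser in $G$. So \eqref{defc} says that $|S|=\varepsilon_S\sum c(L)$, over the $L$ with $Z(L)^\circ\subset S$. For fixed $L$, the pairs which occur consist of a homomorphism $\rho:\pi\to L(k)$ with closed $L$-orbit and a maximal $k$-torus of its centraliser in $L$. By \eqref{tori} and Proposition \ref{closed}, the sum of $\varphi(\rho)\varepsilon_S$ over them is $|L|K_L(\varphi|_L)$.
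\end{proof}

\section{E-polynomial of the $G$-character variety}\label{sec:poly}

It remains to prove that the count is polynomial. We first treat holonomies with unitary eigenvalues, and then reduce to this case by an arithmetic argument.

\subsection{Unitary eigenvalues}
Let $K\subset G$ be a maximal compact subgroup, fixed by the antiholomorphic involution $\tau$. A $\rho$-equivariant harmonic map from the universal cover of the punctured curve to $G/K$ decomposes the flat connection of $\rho$ as $\nabla+\theta+\theta^*$, with $\nabla$ a $K$-connection. For $|t|=1$ the connection $\nabla+t\theta+\bar t\theta^*$ is again flat, with a harmonic map of the same energy. Let $\rho_t$ be its monodromy. Then $\rho_{-1}=\tau\circ\rho$, an observation going back to Hitchin \cite{Hit}. We use two known results.
\begin{itemize}
\item[(H1)] If $\rho$ is reductive and has an equivariant map of finite energy, then it has one of least energy, which is harmonic \cite{Cor}.
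\item[(H2)] If $\rho$ has a harmonic map of finite energy, then $\rho$ is reductive, the map is unique up to the centraliser of $\rho$, and the Jordan form of $\rho_t(\gamma_i)$ in $\GL(N,\CC)$ does not depend on $t$.
\end{itemize}
The second is contained in the main theorem of \cite{Sim} and the table on p.~720 there. Indeed, finite energy makes the harmonic bundle tame with nilpotent residues. The filtrations of its local system are then trivial, and the local monodromy is determined by the parabolic weights and the Jordan type of the graded residue. Uniqueness passes from $\GL(N,\CC)$ to $G$ by polar decomposition.

\begin{prop}\label{bal}
If the eigenvalues of all the $\xi_i$ have absolute value $1$, then $\cM_\xi$ is of balanced type.
\end{prop}

\begin{proof}
First we show that the least energy is bounded on compact subsets of $\cR_\xi$. Use conformal coordinates $x\in\RR/\ZZ$, $y\ge1$ near a puncture, with holonomy $\gamma$. After conjugating by $K$, we may assume that $\gamma$ lies in a fixed Borel subgroup $TU$, where $T$ is $\tau$-stable. Its $T$-component lies in $K$. Let $o_y\in G/K$ be the image of $y$ under the half sum of the positive coroots. Both the distance from $o_y$ to $\gamma o_y$ and the speed of $o_y$ are $O(1/y)$, uniformly. Geodesic interpolation in $x$ between $o_y$ and $\gamma o_y$ has derivative $O(1/y)$, as the curvature is non-positive, and so has bounded energy. It extends over the compact core with bounded Lipschitz constant.

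So, by (H1) and (H2), $[\rho]\mapsto[\rho_t]$ is well defined on $\cM_\xi$. A class of $\GL(N,\CC)$ meets $G$ in finitely many classes, each open and closed in the intersection. Hence the class of $\rho_t(\gamma_i)$ in $G$ is constant, and $[\rho_t]\in\cM_\xi$.

This circle action is continuous (compare \cite{BBT} for $\GL(N,\CC)$ and unipotent holonomy). Let $[\rho^m]\to[\rho]$ and $t_m\to t$. The closed orbits have bounded representatives \cite{Sch}, so the harmonic maps have bounded energy. Conjugate so that they all send a base point to the origin of $G/K$. By the interior estimates for harmonic maps, a subsequence converges smoothly on compact sets. The limit is a harmonic map of finite energy, equivariant for a limit $\rho'$ of the $\rho^m$. By (H2), $\rho'$ is a reductive representative of $[\rho]$. The deformed connections converge too, so $[\rho^m_{t_m}]\to[\rho_t]$ along the subsequence, which suffices.

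Thus $\tau$ acts on $\cM_\xi$ and is properly homotopic to the identity, so $\tau^*=\Id$ on $H_c^*(\cM_\xi,\CC)$. But $\tau$ is an algebraic real structure, so $\tau^*$ exchanges the Hodge types $(a,b)$ and $(b,a)$ in $\Gr^WH_c^*$. Therefore only types $(a,a)$ occur.
\end{proof}

\subsection{Arbitrary eigenvalues}
After conjugation, the Jordan decompositions are $\xi_i=t_iu_i$ with $t=(t_i)\in T^s$, where $T$ is the split maximal torus. We write $\xi=tu$.

\begin{lem}\label{power}
Over $k$, if $m$ is prime to the order of $t\in T(k)^s$, then $\cM_{tu}$ and $\cM_{t^mu}$ have the same zeta function.
\end{lem}

\begin{proof}
Let $k'$ be a finite extension of $k$. Without changing $t^m$, we may assume that $m$ is prime to $|G(k')|$ and that $m\equiv1\bmod p$. Then $x\mapsto x^m$ carries the $k'$-points of the class closure of $t_iu_i$ bijectively to those for $t_i^mu_i$. For any subgroup $A\subset G(k')$, this map permutes $\Irr A$ and preserves degrees, so it does not change \eqref{frob}. Now apply Proposition \ref{count}.
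\end{proof}

Say that a variety over $\FF_q$ is \emph{Tate} if the reciprocal zeros and poles of its zeta function are integral powers of $q$ times roots of unity. The way we derive this property from balanced type follows \cite{KW}.

\begin{prop}\label{poly}
For every $\xi\in G(\CC)^s$, the variety $\cM_\xi$ satisfies the hypothesis of Proposition \ref{katz}.
\end{prop}

\begin{proof}
Let $\Delta\subset T^s$ be the closure of the group generated by $t$. The component $\Delta_0=t\Delta^\circ$ is a translate of a subtorus by a torsion point. Choose a smooth $\ZZ$-algebra $R\subset\CC$ over which $t$, $u$ and $\Delta_0$ are defined. Over a dense open subscheme $B$ of $(\Delta_0)_R$, the varieties $\cM_{t'u}$, $t'\in B$, form a family. After shrinking $B$, a cubical hyperresolution of a compactification and of its boundary spreads out \cite{GN}. This gives a finite complex of smooth projective $B$-schemes which computes $\Gr^WH^*_c$ of every fibre.

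\emph{The fibre over any $b\in B(k)$ is Tate.} Lift $R\to k$ to the Witt ring of $k$, and lift $t'$ by Teichm\"uller representatives. The resulting fibre in characteristic $0$ has $t'$ of finite order, so it is of balanced type by Proposition \ref{bal}. By the crystalline comparison theorem \cite{Fal}, its groups $\Gr^W_jH^i_c(\QQ_p)$ are crystalline. They vanish for $j$ odd, and have the single Hodge slope $j/2$ for $j$ even. So all their Newton slopes are $j/2$.

Crystalline cohomology computes the zeta function of a smooth projective variety degree by degree \cite{KM}. Hence a reciprocal zero or pole $\alpha$ for the fibre over $b$ has even weight $j$, and $\alpha q^{-j/2}$ is a $p$-adic unit. The same holds for the conjugates of $\alpha$. As $\alpha$ is a Weil number, $\alpha q^{-j/2}$ has absolute value $1$ at every place, and is a root of unity.

\emph{The reduction of $\cM_\xi$ is Tate at a set of closed points of density $1$.} Put $r=[\Delta:\Delta^\circ]$. The points $t^m$ are Zariski dense in $\Delta_0$ when $m$ runs over any arithmetic progression contained in $1+r\ZZ$. By the Skolem--Mahler--Lech theorem, $t^m\in B(\CC)$ for all large $m\equiv1\bmod r$. Take such an $m$ which is prime. Outside a proper closed subset of $\operatorname{Spec}R$, the reduction of $t^m$ lies in $B$. If moreover $q\not\equiv1\bmod m$, Lemma \ref{power} shows that the reduction of $\cM_\xi$ is Tate. For large $m$ these points have density $1-1/(m-1)$, and we let $m\to\infty$.

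Finally, fix a prime $\ell$ and localise $R$, so that the groups $\Gr_j^WH_c^i(\cM_\xi,\QQ_\ell)$ form lisse sheaves which compute the point counts. Let $\chi_j$ be the character of $\pi_1(\operatorname{Spec}R)$ on their alternating sum over $i$, twisted by $\QQ_\ell(j/2)$ if $j$ is even. At the Frobenius element of a Tate point, $\chi_j$ is $0$ for odd $j$, and is a bounded rational integer for even $j$. By Chebotarev's theorem and continuity, this holds on the whole group. So the $\chi_j$ are constant on an open subgroup. Replacing $R$ by the corresponding finite \'etale extension, we get $|\cM_\xi(\FF_q)|=\sum_j\chi_{2j}(1)q^j$.
\end{proof}

Theorem \ref{thm1} follows from Propositions \ref{katz}, \ref{count} and \ref{poly}.

\begin{proof}[Proof of Corollary \ref{cor}]
The reductive groups $A=P/U_P$ in \eqref{main} have bounded rank and boundedly many components. For connected groups of bounded rank, the orders and the character degrees are values at $q$ of finitely many polynomials, by Lusztig's classification (see \cite[Chapter 2]{GM}). By Clifford theory the same holds for $A$. So \eqref{main} has the form $\sum_ic_i\,r_i(q)^{2g}$, where the $c_i$ do not depend on $g$ and the $r_i$ run over a finite subset of $\QQ(q)^*$ depending only on $G$. Take $D=\prod(1-r_i^2z)$. Each required relation among the $e(\cM_\xi)$ holds for infinitely many $q$, hence identically.
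\end{proof}

\section{E-polynomials of $\SL(n,\CC)$-character varieties}\label{sec:sln}

\subsection{The symmetric functions}
Take an alphabet $X_{i,a}$ for each $i$ and each eigenvalue $a$ of $\xi_i$, and put $X_i=\sum_aX_{i,a}$. The Adams operation $p_m[\,\cdot\,]$ raises $q$ and all variables to the $m$-th power. We write $\Exp(Y)=\exp\sum_mp_m[Y]/m$, with inverse $\Log$. For a multidegree $\beta=(\beta_{i,a})$, put $a^\beta=\prod_{i,a}a^{\beta_{i,a}}$. Notation for partitions is that of \cite{Mac}. For $c\mid d$, set
\begin{gather*}
\Omega_\lambda=\Big(q^{-n(\lambda)}\prod_{x\in\lambda}(1-q^{h(x)})\Big)^\sigma\prod_{i=1}^ss_\lambda\Big[\frac{X_i}{q-1}\Big],\qquad
\Omega_{d,c}=\sum_\lambda p_c[\Omega_\lambda]^{d/c},\\
L_{d,c}=\sum_{m\ge1}\frac{\mu(m)}m\,p_m\big[\log\Omega_{d,c/\gcd(c,m)}\big].
\end{gather*}
The component $L_{d,c}^\beta$ of multidegree $\beta$ vanishes unless $c\mid\beta$. Define
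\begin{equation}\label{defA}
\bA_d=\frac{q-1}d\sum_{c\mid d}\ \sum_{c\mid\beta,\ a^\beta=1}\Big(\sum_{j\in(\ZZ/c)^*}(a^{\beta/c})^j\Big)L_{d,c}^\beta .
\end{equation}
The sum in brackets is a Ramanujan sum, so it is an integer.

Put $\langle\lambda,\nu\rangle=\sum\lambda'_i\nu'_i$. Let $a_\nu(q)$ be the order of the centraliser in $\GL(|\nu|,\FF_q)$ of a nilpotent matrix of type $\nu$, and $E(z)=\sum_\nu z^{|\nu|}/a_\nu(q)$. Take partitions $\lambda^1,\lambda^2,\dots$ with $\lambda^j=\emptyset$ for $j>l$, and put $v_j=\sum_{i\ge j}|\lambda^i|$. Define
\begin{multline}\label{defPsi}
\Psi_{\lambda^1,\lambda^2,\dots}(x_1,\dots,x_l)\\
=\prod_{i<j}E(x_j/x_i)^{-1}\sum_{\nu^1,\dots,\nu^{l-1}}\ \prod_{j=1}^l
\frac{q^{\langle\nu^j,\nu^{j-1}\rangle+\langle\nu^j,\lambda^j\rangle}}{a_{\nu^j}(q)}\,x_j^{v_j+|\nu^{j-1}|-|\nu^j|},
\end{multline}
where $\nu^0=\nu^l=\emptyset$. Ratios of this shape occur in Hausel's formula for quiver varieties \cite{Hau}. By Proposition \ref{psi} below, these series are symmetric polynomials, compatible as $l$ grows. For types $\bC_j$ with Jordan partitions $\lambda^j_{i,a}$, we set $\Psi_{\bC_1,\bC_2,\dots}=\prod_{i,a}\Psi_{\lambda^1_{i,a},\lambda^2_{i,a},\dots}(X_{i,a})$.

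Choose $R$ so that all small primes are invertible, and so that it contains the $n$-th roots of $1$ and of every eigenvalue. Invert also the non-zero numbers $a^\beta-1$ with $\sum\beta_{i,a}\le sn$. We work over $k=\FF_q$ with a homomorphism $R\to k$, and discard terms of rank greater than $n$.

We apply section \ref{sec:nil} to $H=\GL(m)$, $m\le n$. The weight $w$ is given by the characters $\kappa_j\circ\det$, where $\kappa\in\Hom(k^*,\CC^*)^{2g}$ has order $d\mid n$. Let $\Phi_i$ be the Harish-Chandra product, over all $a$ and all variables $x$ of $X_{i,a}$, of the series $\sum_mx^m\mathbf 1_{a,m}$. Here $\mathbf 1_{a,m}$ is the characteristic function of the matrices of size $m$ with sole eigenvalue $a$. Thus $\Phi_i$ counts invariant flags, and its values are products of modified Hall--Littlewood functions. Harish-Chandra restriction is a ring homomorphism, so it takes $\Phi_i$ to $\Phi_i\otimes\Phi_i$.

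\subsection{The Frobenius sums}
For $d=1$ the next computation is essentially that of \cite{HLRV,Sco}. For generic central holonomy, compare \cite{Mer}.

\begin{prop}\label{gl}
$\displaystyle\sum_m\big((-1)^mq^{-\binom m2}\big)^\sigma F_{\GL(m)}(\Phi)=\Exp(\bA_d)$.
\end{prop}

\begin{proof}
The $\kappa_j$ generate a cyclic group $\langle\eta\rangle$ of order $d$. By Schur orthogonality, the central element $\sum_{x,y}\kappa_j(\det x)\kappa_{g+j}(\det y)[x,y]$ kills an irreducible representation unless twisting by $\kappa_j$ and $\kappa_{g+j}$ fixes it. On a representation fixed by $\eta$ it acts as $(|\GL(m)|/\chi(1))^2$, because the two intertwiners are powers of one operator and so commute. Hence $F_{\GL(m)}$ is given by \eqref{frob}, restricted to the $\chi$ fixed by $\eta$.

We use Green's classification \cite[Chapter IV]{Mac}. Let $\Theta$ be the direct limit of the groups $\Theta_r=\Hom(\FF_{q^r}^*,\CC^*)$ under the norm maps. An irreducible character $\chi$ assigns a partition to each Frobenius orbit in $\Theta$, and is the Harish-Chandra product of one factor for each orbit. Pairing with $\Phi_i$ is multiplicative. It sends the Deligne--Lusztig character of $(\FF_{q^r}^*,\theta^{-1})$ to $\sum_a\theta(a)p_r(X_{i,a})/(q^r-1)$. Together with the hook formula for $\chi(1)$, this shows that the normalised term of $\chi$ is a product over orbits. The orbit of $\theta^{-1}$, of size $r$ and with partition $\lambda$, contributes
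$$
\sum_\beta\theta(a^\beta)\,p_r[\Omega_\lambda^\beta].
$$

An $\eta$-invariant assignment factors through $\theta\mapsto\theta'=\theta^d$. Let the orbit of $\theta'$ have size $r$, and let $c=c(\theta')$ be the order of $\theta'\in\Theta_r$ on $\mu_d\subset k^*$. Then $\theta^{q^r-1}$ has order $c$, so above this orbit lie $d/c$ orbits of size $rc$. Write each eigenvalue as $a=b^d$ with $b\in k$, so that $\theta(a)=\theta'(b)^c$. Summing over $\lambda$, the left hand side becomes the product over the orbits of $\theta'$ of $\sum_\beta\theta'(b^\beta)p_r[\Omega_{d,c}^\beta]$.

By M\"obius inversion, $\log\Omega_{d,c}=\sum_mp_m[L_{d,c/\gcd(c,m)}]/m$. So the logarithm of the product is
$$
\sum_{r\ge1}\frac1r\sum_{\theta'\in\Theta_r}\sum_\beta\theta'(b^\beta)\,p_r\big[L^\beta_{d,c(\theta')}\big].
$$
Sum first over the $(q^r-1)/d$ characters with a given restriction to $\mu_d$. This gives zero unless $b^\beta\in\mu_d$, that is, $a^\beta=1$. Summing then over the restrictions of order $c$ gives the Ramanujan sum of $(b^\beta)^{d/c}=a^{\beta/c}$. The result is $\sum_rp_r[\bA_d]/r$.
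\end{proof}

\subsection{The operators $\cW_f$}
For a nilpotent $f$ on $V=k^m$, let $W_j$ be the multiplicity space of the blocks of size $j$, so that $Z_f=\prod\GL(W_j)$. Write $V=\bigoplus V_j$, where $V_j=\bigoplus_{i\ge j}W_i$ and $f:V_j\to V_{j+1}$ is the projection. Let $\lambda_f$ have weight $-j$ on $V_j$. This is allowed in subsection \ref{whit}, since an endomorphism commuting with $f$ is determined by its restriction to $V_1$. Then $U=1+\lm$ with $\lm=\bigoplus_{i<j}\Hom_k(V_j,V_i)$, and $\omega$ is linear. For $z\in Z_f$, conjugation by $\bigoplus_jz^j|_{V_j}$ transforms \eqref{defW} into
$$
\cW_f\varphi(z)=\frac1{|\lm|}\sum_{x\in\lm}\psi_0(-\tr fx)\,\varphi(z+x).
$$
We regard a space with an endomorphism as a $k[t]$-module, and write this number as $\cW\varphi(W_1,W_2,\dots)$.

\begin{prop}\label{psi}
If the components of $(z_1,\dots,z_s)\in Z_f^s$ on $W_j$ have type $\bC_j$, then $\prod_i\cW_f\Phi_i(z_i)=\Psi_{\bC_1,\bC_2,\dots}$.
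\end{prop}

\begin{proof}
Fix $i$. All modules below have their eigenvalues among those of $\xi_i$. Define
$$
\vartheta\varphi(V)=\sum_M\frac{|\Hom(M,V)|}{|\Aut M|}\varphi(M),
$$
the sum being over isomorphism classes. We claim that
\begin{equation}\label{theta}
\cW\vartheta\varphi(W_1,W_2,\dots)=\sum_{M_0}\frac{|\Hom(M_0,W_1)|}{|\Aut M_0|}\,\cW\varphi(M_0\oplus W_2,W_3,\dots).
\end{equation}
This is a finite analogue of a formula of Gomez and Zhu \cite{GoZ}.

The left hand side is a sum over $M$, linear maps $\alpha:M\to V$, and those $x\in\lm$ for which $\alpha$ is a module map to $(V,z+x)$. Suppose that $\alpha(M)+V_1\ne V$. For some $j\ge2$ there is a linear form $\ell$ vanishing on $\alpha(M)+V_1+\dots+V_{j-1}$ but not on $V_j$. Choose $v\in V_{j-1}$ with $\ell(fv)\ne0$. Translating $x$ by multiples of $v\otimes\ell$ shows that $\alpha$ contributes $0$.

So we may write $V=V_1\oplus V'$ and $M=M_0\oplus V'$ as vector spaces, with
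$$
z+x=\begin{pmatrix}z'&x_1\\0&Y'\end{pmatrix},\qquad
t|_M=\begin{pmatrix}Y_0&y\\0&Y'\end{pmatrix},\qquad
\alpha=\begin{pmatrix}\alpha_0&\alpha_1\\0&1\end{pmatrix}.
$$
This form is unique up to $\GL(M_0)\ltimes\Hom_k(V',M_0)$. The conditions are that $\alpha_0$ is a module map and that $x_1=\alpha_0y+\alpha_1Y'-z'\alpha_1$. The number $\tr fx$ does not depend on $\alpha_1$, since $f$ commutes with $z$. So the sum over $\alpha_1$ cancels the normalisation of the average over $x_1$. We are left with a sum over $M_0$ with weight $|\Aut M_0|^{-1}$, a sum over $\alpha_0$, and an average over $y$ and $Y'$.

Now $\alpha_0$ runs over $\Hom(M_0,W_1)\oplus\Hom(M_0,V_2)$. The first summand gives the factor in \eqref{theta}. The second restricts the average to those $y$ for which $y|_{V_2}$ is orthogonal to $\Hom(M_0,V_2)$. This means $y|_{V_2}=Y_0r-rz$ for some linear map $r:V_2\to M_0$. Conjugation by $1+r$ makes $y|_{V_2}=0$ and only translates the other components of $y$. This proves \eqref{theta}.

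There are no homomorphisms between modules with disjoint sets of eigenvalues, so all the factors below split as products over eigenvalues. We write them for a single eigenvalue. We claim that
\begin{equation}\label{flag}
\vartheta\Phi(x_2,\dots,x_l)=\Phi(1,x_2,\dots,x_l)\prod_{j\ge2}E(x_j).
\end{equation}
The left hand side counts modules $M$ with a flag and a map $\alpha$ to $V$. The underlying linear data are classified by the image flag, which must consist of submodules, and by the type of the induced flag on $\ker\alpha$. Their automorphism group is an extension of the parabolic group of $\ker\alpha$ by the space of flag-preserving maps $M/\ker\alpha\to\ker\alpha$. Each flag-preserving module structure on $\ker\alpha$ extends compatibly to $M$, and the extensions form a torsor under this same space. So the count factorises as in \eqref{flag}.

Restore $x_1$ by homogeneity, and apply \eqref{flag} and \eqref{theta} $l$ times. With no variables left, $\Phi$ is the characteristic function of the zero module. Since $|\Hom(M,M')|=q^{\langle\nu,\nu'\rangle}$ for modules of types $\nu,\nu'$, we obtain \eqref{defPsi}.
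\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
For $\GL(m)$ we have $\epsilon(P)=(-1)^l$ when $P$ has $l$ blocks. Hence, by Proposition \ref{gl},
$$
\sum_m\big((-1)^mq^{-\binom m2}\big)^\sigma B_{\GL(m)}(\Phi)=\sum_{l\ge0}(1-\Exp\bA_d)^l=\Exp(-\bA_d).
$$
Now apply Theorem \ref{key} and Proposition \ref{psi}. We have $d_f-\binom m2=-\sum\binom{v_j}2$, with $v_j=\dim V_j$. The sum $K$ is multiplicative on products of groups. The weight restricts on $\GL(W_j)$ to that of $\kappa^j$, which has order $d/\gcd(d,j)$. So the numbers $K_{\GL(m)}(\mathbf 1_\bC)$ satisfy \eqref{rec}, and they are the values of the $S_d(\bC)$ at $q$.

We pass to semisimple representations as in \cite{MR}. Let $I_r(y)$ be the sum of $w(\rho)y^{\bC(\rho)}$ over the classes of absolutely irreducible representations over $\FF_{q^r}$ with the allowed eigenvalues, where $\kappa$ is composed with the norm. A semisimple representation over $k$ assigns a multiplicity to each Frobenius orbit of such classes. So the same sum over the semisimple classes over $k$ is $\exp\sum_rI_r(y^r)/r$. On the other hand,
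$$
\sum_m(-1)^m\frac{q^{\binom m2}z^m}{|\GL(m,\FF_q)|}=\Exp\Big(\frac z{1-q}\Big),
$$
so Proposition \ref{closed} gives
$$
\sum_\bC S_d(\bC)y^\bC=\exp\sum_r\frac{I_r(y^r)}{r(1-q^r)}.
$$
This holds over all finite extensions of $k$. So $I_r$ is the value at $q^r$ of $(1-q)\Log\sum S_d(\bC)y^\bC$, and the series of semisimple classes is the $\Exp$ of this expression.

Averaging over all $\kappa\in\Hom(k^*,\CC^*)^{2g}$ selects the representations of determinant $1$. If $\kappa^n\ne1$, the term of rank $n$ vanishes, as one sees by multiplying the $A_j,B_j$ by scalars. There are $N_g(d)$ elements $\kappa$ of order $d\mid n$. So the first formula of the theorem gives $|\cM_\xi(k)|$. The same averaging in Proposition \ref{gl} shows that the second gives $|\cR_\xi^\circ(k)|/|\PGL(n,k)|$. A rational function with integer values at infinitely many integers is a polynomial, and Proposition \ref{katz} completes the proof.\qed

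\section{$\SL(2,\CC)$-character varieties}\label{sec:sl2}

Let $G=\SL(2,\CC)$, $s=1$ and $g\ge1$, and put $m=2g-2$.

We first apply Theorem \ref{thm1} to $\xi=\Id$. We have $c(L)=-q$ for the split tori and $c(L)=q$ for the others. There are two non-zero rational nilpotent orbits, each with $Z_f=\{\pm\Id\}$. This gives
\begin{align*}
e(\cM_{\Id})={}&(q^3-q)^m+(q^2-1)^m\\
&+\big(\tfrac{q-3}2+2^{m+1}\big)(q^2-q)^m+\big(\tfrac{q-1}2+2^{m+1}\big)(q^2+q)^m\\
&-q^m(q-1)^{m+1}-2^{m+2}q^m+\tfrac q2\big((q-1)^{m+1}+(q+1)^{m+1}\big).
\end{align*}
The first two lines are $F_G$. The terms in the last line come from the Borel subgroup, the nilpotent orbits and the tori. For $g=1,2$ we get $q^2+1$ and $q^6+17q^4+q^2+1$.

Now let $\xi_\lambda$ be diagonal with distinct eigenvalues, and let $J_\pm$ be the Jordan blocks with eigenvalue $\pm1$. Write $e_\pm=e(\cR^\circ_{J_\pm})/e(\PGL(2,\CC))$. Theorem \ref{thm2} gives
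\begin{align*}
e(\cM_{-\Id})={}&(q^2-1)^m(q^m+1)+q^m\big((2^{m+1}-1)(q-1)^m-2^{m+1}(q+1)^m\big),\\
e(\cM_{\xi_\lambda})={}&(q^2-1)^m(q+1)(q^{m+1}+1)+(2^{m+2}-2)q^{m+1}(q-1)^m,\\
e_-={}&q^m\big((q^2-1)^{m+1}+(2^{m+1}-1)(q-1)^{m+1}+2^{m+1}(q+1)^{m+1}\big),\\
e_+={}&q^m\big((q^2-1)^{m+1}+(2^{m+1}-1)((q-1)^{m+1}-(q+1)^{m+1})\big)\\
&+\tfrac12q^m\big((q-1)^{m+2}-(q+1)^{m+2}\big).
\end{align*}
For instance, $e_+=q^8-3q^6-4q^5-39q^4-4q^3-15q^2$ when $g=2$. For $g=1,2$, all ten polynomials agree with those of \cite{LMN}.

\end{document}
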